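\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semigroups of Noetherian modules]{A characterization of the semigroups describing\\ direct-sum decompositions of Noetherian modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal C$ be a class of modules closed under finite direct sums and direct summands, and let $\mathcal V(\mathcal C)$ be the commutative semigroup of its isomorphism classes. We determine which semigroups arise from classes of Noetherian modules. They are precisely those admitting a homomorphism to $\mathbb N_0$ that vanishes only at zero. Thus the additivity of uniform dimension is the only restriction on $\mathcal V(\mathcal C)$. Every such semigroup is realized by finitely generated modules over a polynomial ring in three commuting variables over a division ring, and also over a simple Noetherian domain of global dimension at most two. In particular, a finitely generated semigroup describes the summands of the powers of a Noetherian module if and only if it is reduced and $a+b=a$ implies $b=0$.
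\end{abstract}

\maketitle

\section{Introduction}

A module satisfying both chain conditions decomposes into indecomposable modules in an essentially unique way. If only one chain condition is assumed, then decompositions still exist, but they need not be unique. In this paper we determine exactly which failures of uniqueness are compatible with the ascending chain condition.

Call a class $\cC$ of right modules over a ring \emph{admissible} if its isomorphism classes form a set and it is closed under isomorphisms, finite direct sums, and direct summands. The direct sum turns this set into a commutative semigroup $\cV(\cC)$. The basic example is the class $\add(M)$ of modules isomorphic to summands of finite powers of a module $M$. Baeth, Geroldinger, Grynkiewicz, and Smertnig \cite{BGGS} divide the study of direct-sum decompositions into two tasks: to find the algebraic structure of $\cV(\cC)$, and to derive its arithmetic from that structure.

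In two general settings the possible structures are known. Without finiteness conditions, every reduced semigroup occurs. This is the theorem of Bergman and Dicks \cite{Be,BD}, extended to semigroups without order-unit by Ara and Goodearl \cite{AG}. If the modules have semilocal endomorphism rings, then precisely the reduced Krull monoids occur, by work of Facchini, Herbera, and Wiegand \cite{FH,Fa,FW}. Artinian modules belong to the second setting \cite{CD}. Uniqueness fails for them \cite{FHLV}, and Wiegand \cite{Wi} showed that the semigroups $\cV(\add(M))$ with $M$ Artinian are exactly the finitely generated reduced Krull monoids. He obtained the same answer for finitely generated modules over commutative Noetherian local rings. A recent overview of realization theorems can be found in the introduction of \cite{NS}.

For Noetherian modules, the available descriptions concern particular classes of rings. Dedekind domains give finitely primary monoids, and hereditary Noetherian prime rings give a further family of half-factorial semigroups (\cite{LR} and \cite[Sections 5 and 6]{BGGS}). Cancellation can fail over commutative Noetherian rings of dimension one \cite{GLW}. On the other hand, Brookfield \cite{Br} proved that Noetherian modules over any ring cancel up to isomorphism of submodule series. This leaves the following question.

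\medskip
\begin{itemize}
\item[{\bf Q:}] Which semigroups are isomorphic to $\cV(\cC)$ for an admissible class $\cC$ of Noetherian modules? Which of them occur over Noetherian rings?
\end{itemize}
\medskip

There is one evident restriction. Uniform dimension is a homomorphism $\cV(\cC)\to\N_0$ that vanishes only at zero. We call such a homomorphism a \emph{rank function}. Our main result, Theorem \ref{main}, says that there is no other restriction.

\begin{quote}
\emph{A commutative semigroup is isomorphic to $\cV(\cC)$ for an admissible class $\cC$ of Noetherian modules if and only if it has a rank function. In this case $\cC$ can be chosen to consist of finitely generated modules over a polynomial ring in three commuting variables over a division ring, or over a simple Noetherian domain of global dimension at most two.}
\end{quote}

The semigroup need not be cancellative, finitely generated, or countable. The theorem applies to all numerical monoids, all reduced Krull monoids, and the monoid of nonzero principal ideals of any commutative Noetherian domain. It yields the Noetherian counterpart of Wiegand's theorem (Corollary \ref{single}), as well as a single Noetherian module $M$ such that every finite nonempty subset of $\N_{\ge2}$ is a set of lengths in $\cV(\add(M))$ (Corollary \ref{lengths}).

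Given a semigroup $H$, Bergman's construction provides an algebra $B$ whose projective modules realize $H$. These modules are in general far from Noetherian. We construct Noetherian modules with essentially the same homomorphisms in two steps.

\medskip
\begin{itemize}
\item[{\bf A.}] Use the rank function to represent $B[y]$ by matrices over a polynomial ring $D_1[y]$, where $D_1$ is a division ring, and describe the image by a linear differential equation.
\item[{\bf B.}] Encode this equation in a module structure on free modules of finite rank over a principal ideal domain.
\end{itemize}
\medskip

Step {\bf A} is carried out in Section \ref{sec:diff} and is the core of the proof. The difficulty is to exclude extra solutions, such as inverses of elements of $B$, since these could identify modules that should remain distinct. We choose the matrices to be generic at $y=0$, and such that at $y=1$ they specialize to an infinite-dimensional representation containing the regular representation of $B$. A polynomial solution can be evaluated there, and a double centralizer argument identifies it. Step {\bf B} is carried out for polynomial rings in Section \ref{sec:poly} and for simple domains in Section \ref{sec:simple}. Section \ref{sec:main} contains the characterization and its consequences.

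Section \ref{sec:prelim} collects what we need about Cohn's free fields and Bergman's algebras. Several further devices are adapted from earlier work. Lemma \ref{seshadri} uses an argument of Seshadri \cite{Se}. Universal derivations were applied to Bergman's constructions in \cite{BD}, and their connection with intertwining operators is familiar from free function theory \cite{KV}. The encoding of operators by nilpotent variables in Section \ref{sec:poly} is standard in the theory of wild representation type; see \cite{Dr,GLW}.

\section{Preliminaries}\label{sec:prelim}

We write $\N$ for the positive integers and $\N_0=\N\cup\{0\}$. Modules are right modules unless stated otherwise, and a Noetherian ring is Noetherian on both sides. Throughout, $k$ is an algebraically closed field of characteristic zero. Algebras are $k$-algebras, bimodules are $k$-central, and derivations are $k$-linear. The letter $y$ denotes a central indeterminate, and $T[y]=T\otimes_k k[y]$ for an algebra or bimodule $T$. Maps are applied to matrices entrywise.

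\medskip\noindent
{\bf Semigroups.} A \emph{semigroup} is commutative, is written additively, and has a zero element. A \emph{monoid} is a cancellative semigroup. A semigroup $H$ is \emph{reduced} if $a+b=0$ implies $a=b=0$. Every semigroup with a rank function is reduced. An element $u\in H$ is an \emph{order-unit} if every element of $H$ is a summand of a multiple of $u$. A subsemigroup is \emph{divisor-closed} if it contains all summands of its elements. The divisor-closed subsemigroups of $\cV(\cC)$ correspond to the admissible subclasses of $\cC$.

\medskip\noindent
{\bf Free fields and derivations.} Let $K$ be a division algebra and $N$ a $K$-bimodule. We use the following theorem of Cohn \cite[Sections 2.4, 2.6, and 7.5]{Co}. The tensor ring
\[
K\langle N\rangle=K\oplus N\oplus (N\otimes_K N)\oplus\cdots
\]
is a free ideal ring. It therefore embeds in a division algebra $K(N)$, which is its universal localization at the set of full matrices. (An $m\times m$ matrix is \emph{full} if it is not the product of an $m\times(m-1)$ matrix and an $(m-1)\times m$ matrix.) As a division ring, $K(N)$ is generated by $K$ and $N$. Automorphisms of the bimodule $N$ extend uniquely to automorphisms of $K(N)$ fixing $K$.

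If $N=KZK\cong\bigoplus_{z\in Z}K\otimes_kK$ is the free bimodule on a set $Z$, we write $K\langle Z\rangle$ and $K(Z)$. Then $K\langle Z\rangle$ is the coproduct of $K$ and the free algebra $k\langle Z\rangle$. Hence a left $K\langle Z\rangle$-module is a left $K$-vector space with an arbitrary $k$-linear operator for each $z\in Z$.

For division algebras $K\subset L$ we define
\[
\eps=\eps_{L/K}\colon L\to L\otimes_KL,\qquad \eps(x)=x\otimes1-1\otimes x.
\]
This is a derivation vanishing on $K$.

\begin{lemma}\label{der}
Let $K\subset L$ be division algebras and let $T$ be an $L$-bimodule.
\begin{enumerate}
\item If $\theta\colon L\to T$ is a derivation and $T'\subset T$ is a subbimodule, then $\theta^{-1}(T')$ is a division subalgebra of $L$. In particular, two derivations that agree on a subset agree on the division subalgebra it generates.
\item Suppose $L=K(N)$. Every $K$-bimodule homomorphism $N\to T$ extends to a derivation $L\to T$ vanishing on $K$. If $N$ is free on $Z$, then every derivation $K\to T$ extends to $L$ with arbitrarily prescribed values on $Z$.
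\item Let $C$ be a subring with $K\subset C\subset L$ and let $x\in L$. If $\eps(x)\in C\otimes_KC$, then $x\in C$. In particular, $\eps$ has kernel $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from the product rule and $\theta(x^{-1})=-x^{-1}\theta(x)x^{-1}$.

For statement 2, make $L\oplus T$ into an algebra with $T^2=0$. In either case the given data define a homomorphism $K\langle N\rangle\to L\oplus T$ whose first component is the inclusion. Full matrices become invertible modulo $T$ and hence invertible. So the homomorphism extends to $L$. The first component of the extension is the identity, and its second component is the required derivation.

For statement 3, note that the image of $\eps(x)$ in $(L/C)\otimes_KL$ is $(x+C)\otimes1$. Since $K$ is a division ring, this vanishes only if $x\in C$.
\end{proof}

\medskip\noindent
{\bf Bergman's algebra.} From here to the end of Section \ref{sec:simple} we fix a nonzero semigroup $H$ and a rank function $h\mapsto|h|$ on $H$. The set $I=H\setminus\{0\}$ is closed under addition. Let $B$ be the algebra, without identity, generated by pairwise orthogonal idempotents $e_h$ for $h\in I$ and, for each $r=(a,b)\in I^2$, by elements
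\[
p_r\in e_{a+b}Be_a,\quad q_r\in e_{a+b}Be_b,\quad p_r^*\in e_aBe_{a+b},\quad q_r^*\in e_bBe_{a+b},
\]
subject to the relations
\begin{equation}\label{rel}
\begin{pmatrix}p_r^*\\ q_r^*\end{pmatrix}\begin{pmatrix}p_r&q_r\end{pmatrix}=\begin{pmatrix}e_a&0\\0&e_b\end{pmatrix}
\qquad\text{and}\qquad p_rp_r^*+q_rq_r^*=e_{a+b}.
\end{equation}
We set $e_0=0$. Recall that idempotents $e,e'$ are \emph{equivalent} if $e=fg$ and $e'=gf$ for some $f,g$.

The algebra $B$ is the Leavitt path algebra of the separated graph with vertex set $I$ whose edges are partitioned into the sets $\{p_r,q_r\}$. The semigroup of this graph has generators $[h]$ for $h\in I$ and relations $[a+b]=[a]+[b]$, so it is $H$. The following is thus a special case of \cite[Section 3 and Theorem 4.3]{AG}, which rests on \cite{Be,BD}.

\begin{proposition}\label{bergman}
The unitization $B^1=k\oplus B$ is hereditary. For every field extension $k'$ of $k$, each idempotent of $B\otimes_kk'$ is equivalent to $e_h$ for exactly one $h\in H$.
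\end{proposition}

\begin{lemma}\label{seshadri}
Each idempotent $e\in B[y]$ is equivalent to $e_h$ for exactly one $h\in H$.
\end{lemma}

\begin{proof}
Uniqueness follows by setting $y=0$. Let $P=eB[y]$, which is torsion-free over $k[y]$. By Proposition \ref{bergman} there is $h\in H$ such that $P$ and $e_hB[y]$ become isomorphic over $k(y)$. Clearing denominators, we find a submodule $Q\cong e_hB[y]$ of $P$ and a nonzero $f\in k[y]$ with $fP\subset Q$. Choose $Q$ and $f$ with $\deg f$ minimal. It suffices to show that $f$ is constant, since then $eB[y]\cong e_hB[y]$.

Otherwise $f=\pi f_1$, where $\pi=y-\lambda$ and $\lambda\in k$. Identify $Q$ with $e_hB[y]$, and let $Q_1$ be the kernel of the map $e_hB=Q/\pi Q\to P/\pi P$. Its target is a projective module over the hereditary ring $B^1$. So its image is projective, and $e_hB=Q_1\oplus Q_2$ for some $Q_2$. It follows that
\[
Q\cap\pi P=Q_1[y]\oplus\pi Q_2[y]\cong Q.
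\]
The submodule $\pi^{-1}(Q\cap\pi P)$ of $P$ is therefore isomorphic to $Q$. It contains $f_1P$, contradicting the minimality of $\deg f$.
\end{proof}

We regard $\Lambda\in\{B,B[y]\}$ as a category with object set $I$, in which the morphisms from $h$ to $h'$ are the elements of $e_{h'}\Lambda e_h$.

\begin{lemma}\label{recognition}
Let $\Lambda\in\{B,B[y]\}$, let $R$ be a ring, and let $\Phi\colon h\mapsto M_h$ be a faithful additive functor from $\Lambda$ to $R$-modules. Suppose that the full subcategory with objects $M_h$ has a nilpotent ideal $\cN$ such that
\[
\Hom_R(M_h,M_{h'})=\Phi(e_{h'}\Lambda e_h)\oplus\cN(M_h,M_{h'})\qquad\text{for all }h,h'\in I.
\]
Set $M_0=0$. Then the class $\cC$ of modules isomorphic to some $M_h$ is admissible, and $h\mapsto[M_h]$ is an isomorphism $H\to\cV(\cC)$.
\end{lemma}

\begin{proof}
The relations \eqref{rel} give $M_{a+b}\cong M_a\oplus M_b$, and faithfulness gives $M_h\ne0$ for $h\in I$. If $M_a\cong M_b$ with $a,b\in I$, then reduction modulo $\cN$ shows that $e_a$ and $e_b$ are equivalent in $\Lambda$, whence $a=b$.

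Let $\eta$ be an idempotent endomorphism of $M_h$. Then $\eta\equiv\Phi(e)$ modulo $\cN$ for an idempotent $e\in e_h\Lambda e_h$. The endomorphism $\eta\Phi(e)+(1-\eta)(1-\Phi(e))$ is congruent to $1$, hence invertible, and it conjugates $\Phi(e)$ to $\eta$. By Proposition \ref{bergman} or Lemma \ref{seshadri}, $e$ is equivalent to some $e_a$. Therefore $\eta(M_h)\cong\Phi(e)(M_h)\cong M_a$.
\end{proof}

\section{A differential equation for Bergman's algebra}\label{sec:diff}

In this section we identify $B[y]$ with the matrix solutions of a linear differential equation. We begin with a block form of Whitehead's lemma. An automorphism of a direct sum of two spaces is \emph{unitriangular} if it has the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$.

\begin{lemma}\label{whitehead}
Let $V_1$ and $V_2$ be isomorphic vector spaces and let $Y$ be an automorphism of $V_1\oplus V_2$. Regard $Y\oplus Y^{-1}$ as an automorphism of $V_1^2\oplus V_2^2$. With respect to this decomposition, it is a product of $60$ unitriangular automorphisms.
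\end{lemma}

\begin{proof}
With respect to the decomposition $(V_1\oplus V_2)^2$ we have $Y\oplus Y^{-1}=w(Y)w(-1)$, where
\[
w(Y)=\begin{pmatrix}1&Y\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-Y^{-1}&1\end{pmatrix}\begin{pmatrix}1&Y\\0&1\end{pmatrix}.
\]
Each of the six factors is a product of four maps $1+\beta$, where $\beta$ maps one of the four summands into another and vanishes on the rest. In two of these, $\beta$ connects a copy of $V_1$ with a copy of $V_2$, and $1+\beta$ has the required form. In the other two, $\beta$ connects the two copies of the same $V_i$. Since $V_1\cong V_2$, we can then factor $\beta=\beta'\beta''$ through a copy of the other space, and $1+\beta$ is the commutator of $1+\beta'$ and $1+\beta''$. In total there are $6(2+2\cdot4)=60$ factors.
\end{proof}

\medskip\noindent
{\bf The matrices $U_r$.} For each $r=(a,b)\in I^2$, let $X_r$ be a square matrix of size $|a+b|=|a|+|b|$ whose entries are new indeterminates. Let $Z_0$ be the set of all these entries and set $D_0=k(Z_0)$. Each $X_r$ specializes to an identity matrix over $k$. So it is full, and hence invertible over $D_0$.

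Choose an infinite cardinal $\kappa\ge\max\{\dim_kB,\dim_kD_0\}$. Consider the left $B$-module $F=B^{(\kappa)}=\bigoplus_{h\in I}e_hF$ and the left $D_0$-vector space $W_0=D_0^{(\kappa)}$. Both $e_hF$ and $W_0^{|h|}$ have dimension $\kappa$ over $k$, and for each $h\in I$ we fix a $k$-linear identification
\[
e_hF=W_0^{|h|}.
\]
By \eqref{rel}, the row $(p_r\ q_r)$ acts as a bijection $e_aF\oplus e_bF\to e_{a+b}F$. We can therefore write this bijection as $X_rY_r$, where $Y_r$ is a $k$-linear automorphism of $W_0^{|a|}\oplus W_0^{|b|}$.

Set $W=W_0\oplus W_0$. By Lemma \ref{whitehead}, the automorphism $Y_r\oplus Y_r^{-1}$ of $W^{|a|}\oplus W^{|b|}$ is a product of $60$ unitriangular factors. Their off-diagonal blocks are matrices over $\End_k(W)$. For each $r$, each factor, and each position in its block $*$, we introduce a new indeterminate $z$, and we denote by $\beta_z\in\End_k(W)$ the entry in that position. Let $Z_1$ be the set of these indeterminates, and set
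\[
C=D_0\langle Z_1\rangle\ \subset\ D_1=D_0(Z_1).
\]
We make $W$ a left $C$-module by letting $z$ act as $\beta_z$. Let $\Pi_r$ be the product obtained from the $60$ factors by replacing each $\beta_z$ by $yz$. Then $\Pi_r$ is invertible over $k\langle Z_1\rangle[y]$, it is congruent to $1$ modulo $y$, and both $\Pi_r$ and $\Pi_r^{-1}$ have degree at most $60$ in $y$. Define
\[
U_r=X_r\Pi_r,
\]
an invertible matrix over $C[y]$.

Send $e_h$ to the identity matrix of size $|h|$, the row $(p_r\ q_r)$ to $U_r$, and the column with entries $p_r^*,q_r^*$ to $U_r^{-1}$. This respects \eqref{rel}. It thus defines a $k[y]$-linear functor $\Psi$, which assigns to each $f\in e_{h'}B[y]e_h$ an $|h'|\times|h|$ matrix $\Psi(f)$ over $C[y]$.

For a matrix $c$ over $C[y]$, let $\overline c$ denote its value at $y=1$. Every left $C$-module $W'$ gives a left $B$-module
\[
\Psi^*W'=\bigoplus_{h\in I}(W')^{|h|},
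\]
on which $f\in e_{h'}Be_h$ acts through $\overline{\Psi(f)}$. On $W^{|a+b|}=W_0^{|a+b|}\oplus W_0^{|a+b|}$, the matrix $\overline{U_r}$ acts as $X_rY_r\oplus X_rY_r^{-1}$. Consequently,
\begin{equation}\label{regular}
F=B^{(\kappa)}\ \text{ is a direct summand of the $B$-module }\ \Psi^*W.
\end{equation}

\medskip\noindent
{\bf The operator $\nabla$.} For each $h\in I$, let $G_h$ be an $|h|\times|h|$ matrix of new indeterminates. Let $Z_2$ consist of the entries of all $G_h$ and of a new symbol $z'$ for each $z\in Z_1$. Let $\Omega=D_1Z_2D_1$ be the free $D_1$-bimodule on $Z_2$. By Lemma \ref{der}.2, applied first to $D_0$ and then to $D_1$, there is a $k[y]$-linear derivation $d\colon D_1[y]\to\Omega[y]$ with $dz=z'$ for $z\in Z_1$ and
\begin{equation}\label{dX}
dX_r=\bigl(U_r(G_a\oplus G_b)-G_{a+b}U_r-X_r\,d\Pi_r\bigr)\Pi_r^{-1}\qquad\text{for }r=(a,b)\in I^2.
\end{equation}
The definition is not circular, because $d\Pi_r$ depends only on the values of $d$ on $Z_1$. For an $|h'|\times|h|$ matrix $c$ over $D_1[y]$, viewed as a map from $h$ to $h'$, we set
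\[
\nabla c=dc+G_{h'}c-cG_h.
\]

\begin{theorem}\label{rigid}
For all $h,h'\in I$, the functor $\Psi$ maps $e_{h'}B[y]e_h$ bijectively onto the set of $|h'|\times|h|$ matrices $c$ over $D_1[y]$ with $\nabla c=0$.
\end{theorem}

\begin{proof}
Equation \eqref{dX} says that $dU_r+G_{a+b}U_r-U_r(G_a\oplus G_b)=0$. Hence $\nabla$ annihilates the two blocks of $U_r$ and the two blocks of $U_r^{-1}$. Since $\nabla$ is $k[y]$-linear and $\nabla(c'c)=(\nabla c')c+c'\nabla c$, it annihilates the image of $\Psi$.

Grade $C[y]$ by \emph{weight}, giving weight $0$ to $D_0$, weight $-1$ to each $z\in Z_1$, and weight $1$ to $y$. The matrices $U_r^{\pm1}$ have weight $0$, so $y^n\Psi(f)$ has weight $n$ for $f\in e_{h'}Be_h$. If $\Psi(f)=0$, then $f$ annihilates $F$ by \eqref{regular}, and so $f=0$. Separating weights, we see that $\Psi$ is injective on $e_{h'}B[y]e_h$.

Now let $c=\sum_{i\ge0}c_iy^i$ satisfy $\nabla c=0$. We prove three assertions.

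\smallskip
\begin{itemize}
\item[{\bf A1.}] The matrix $c_0$ has entries in $D_0$, and every $c_i$ has entries in $C$.
\item[{\bf A2.}] Each nonzero homogeneous component of $c$ is annihilated by $\nabla$ and has nonnegative weight.
\item[{\bf A3.}] There is $f\in e_{h'}Be_h$ with $\overline c=\overline{\Psi(f)}$.
\end{itemize}
\smallskip

These imply surjectivity. Indeed, by {\bf A1} and {\bf A2} we may assume that $c$ is homogeneous of weight $n\ge0$. Such a matrix is determined by $\overline c$, since $c_i$ is the component of $\overline c$ of degree $i-n$ in $Z_1$. Then {\bf A3} gives $c=y^n\Psi(f)$.

\smallskip
\emph{Proof of {\bf A1}.} Let $\eps=\eps_{D_1/D_0}$ and $T=C\otimes_{D_0}C\subset D_1\otimes_{D_0}D_1$. Let $\nu\colon\Omega[y]\to(D_1\otimes_{D_0}D_1)[y]$ be the $D_1[y]$-bimodule homomorphism with $\nu(G_a)=0$ for $a\in I$ and $\nu(z')=\eps(z)$ for $z\in Z_1$. On $D_1$ we write $\nu d=\sum_{j\ge0}y^j\theta_j$, with derivations $\theta_j\colon D_1\to D_1\otimes_{D_0}D_1$. By \eqref{dX}, the matrix
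\[
\nu(dX_r)=-X_r\,\nu(d\Pi_r)\,\Pi_r^{-1}
\]
has entries in $yT[y]$. Therefore $\theta_0$ agrees with $\eps$ on $Z_0\cup Z_1$, and so $\theta_0=\eps$. Moreover, every $\theta_j$ maps $Z_0\cup Z_1$ into the $C$-bimodule $T$. Lemma \ref{der}.1, applied to $D_0$, gives $\theta_j(D_0)\subset T$, and the product rule gives $\theta_j(C)\subset T$.

Comparing coefficients in $\nu(\nabla c)=0$, we obtain
\[
\eps(c_0)=0\qquad\text{and}\qquad \eps(c_i)=-\sum_{j=1}^{i}\theta_j(c_{i-j})\quad\text{for }i\ge1.
\]
The assertion follows from Lemma \ref{der}.3 by induction on $i$.

\smallskip
\emph{Proof of {\bf A2}.} Since $C\otimes_kC\subset D_1\otimes_kD_1$, the $C$-bimodule $\Omega_C=CZ_2C\subset\Omega$ is free on $Z_2$. Extend the grading to $\Omega_C[y]$ by giving weight $0$ to the entries of the $G_a$ and weight $-1$ to each $z'$. By \eqref{dX}, $d$ maps $Z_0$ into the part of $\Omega_C[y]$ of weight $0$. This part is a $D_0$-bimodule, so it contains $d(D_0)$ by Lemma \ref{der}.1. It follows that $d$ maps $C[y]$ into $\Omega_C[y]$ and preserves weights. The same is then true of $\nabla$, so $\nabla$ annihilates each homogeneous component of $c$.

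Suppose that $c\ne0$ is homogeneous of weight $n$, and let $i$ be minimal with $c_i\ne0$. Since $\nabla(y^{-i}c)=0$, assertion {\bf A1} shows that $c_i$ has entries in $D_0$. Hence $n=i\ge0$.

\smallskip
\emph{Proof of {\bf A3}.} Let $W'$ be a left $C$-module and let $g\colon\Psi^*W\to\Psi^*W'$ be a $B$-homomorphism. Its components $g_a\colon W^{|a|}\to(W')^{|a|}$ are matrices over the $C$-bimodule $\Hom_k(W,W')$. We claim that
\begin{equation}\label{natural}
g_{h'}\,\overline c=\overline c\,g_h.
\end{equation}
Let $y$ act as $1$ on $\Hom_k(W,W')$. Since $\Omega_C$ is free, there is a $C[y]$-bimodule homomorphism $\mu\colon\Omega_C[y]\to\Hom_k(W,W')$ with $\mu(G_a)=g_a$ for $a\in I$ and $\mu(z')=0$ for $z\in Z_1$. The derivation $\mu d$ on $C[y]$ annihilates $y$ and $Z_1$, and hence every $\Pi_r$. As $g$ commutes with $p_r$ and $q_r$, we have $\overline{U_r}(g_a\oplus g_b)=g_{a+b}\overline{U_r}$. So \eqref{dX} gives $\mu(dX_r)=0$. By Lemma \ref{der}.1, $\mu d$ vanishes on $D_0$, and therefore on all of $C[y]$. Applying $\mu$ to $\nabla c=0$ now yields \eqref{natural}.

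By \eqref{regular}, $\Psi^*W$ has a direct summand isomorphic to $Be_h$. Let $w\in W^{|h|}$ be the generator corresponding to $e_h$. First apply \eqref{natural} with $W'=W$ and with $g$ a projection onto $Bw$. This gives $\overline cw=g(\overline cw)\in e_{h'}Bw$, so $\overline cw=fw$ for some $f\in e_{h'}Be_h$. Next take $W'=C$ and any $v\in C^{|h|}$. There is a $B$-homomorphism $g\colon\Psi^*W\to\Psi^*C$ with $g(w)=v$, and \eqref{natural} gives
\[
\overline cv=g(\overline cw)=g(fw)=fv=\overline{\Psi(f)}\,v.
\]
Since $v$ was arbitrary, $\overline c=\overline{\Psi(f)}$.
\end{proof}

\section{Semigroups of modules over polynomial rings}\label{sec:poly}

In this section we express the equation $\nabla c=0$ by three commutation relations over a larger division ring, and we encode these relations by two nilpotent variables. The first lemma allows us to recover $D_1$ inside the larger ring.

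\begin{lemma}\label{centralizer}
Let $K$ be a division algebra and $N$ a $K$-bimodule. There are a division algebra $D\supset K$, containing $N$ as a $K$-subbimodule, and elements $s_1,s_2\in D$ whose common centralizer in $D$ is $K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the free group on $s_1,s_2$, equipped with a total order invariant under multiplication on both sides. Let $L=K(\bigoplus_{\gamma\in\Gamma}N_\gamma)$, where each $N_\gamma$ is a copy of $N$. The group $\Gamma$ acts on $L$, fixing $K$ and permuting the copies by left translation. Let $D$ be the ring of series $\sum_\gamma x_\gamma\gamma$ with $x_\gamma\in L$ and well-ordered support, where $\gamma x=\gamma(x)\gamma$ for $x\in L$. By the theorem of Mal'cev and Neumann \cite[Theorem 14.21]{La}, $D$ is a division ring. Clearly $K$ commutes with $\Gamma$.

Suppose that $x\in D$ commutes with $\Gamma$. Conjugation by any element of $\Gamma$ is an order-preserving bijection of the well-ordered support of $x$, and is therefore the identity on this support. Since $\Gamma$ has trivial center, $x$ lies in $L$ and is fixed by $\Gamma$.

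There is a finite set $S\subset\Gamma$ such that $x$ lies in the division ring generated by $K$ and the $N_\gamma$ with $\gamma\in S$. Choose $\sigma\in\Gamma$ with $\sigma S\cap S=\emptyset$. By Lemma \ref{der}.2 there is a derivation $\theta\colon L\to L\otimes_KL$ that agrees with $\eps_{L/K}$ on $N_\gamma$ for $\gamma\in S$ and vanishes on $K$ and on all other $N_\gamma$. Lemma \ref{der}.1 gives
\[
\eps_{L/K}(x)=\theta(x)=\theta(\sigma(x))=0,
\]
and hence $x\in K$.
\end{proof}

\begin{theorem}\label{poly}
There are a division ring $D$ and an admissible class $\cC$ of finitely generated modules over the polynomial ring $D[x_1,x_2,y]$ such that $\cV(\cC)\cong H$. The modules in $\cC$ are annihilated by $(x_1,x_2)^4$.
\end{theorem}

\begin{proof}
The elements of $d(Z_0\cup Z_1)$ have degree at most $120$ in $y$. By Lemma \ref{der}.1 the same holds for $d(D_1)$. Thus on $D_1$ we have $d=\sum_{j=0}^{120}y^jd_j$ with derivations $d_j\colon D_1\to\Omega$. Form the right $D_1$-module
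\[
N=\Omega\oplus t_0D_1\oplus\cdots\oplus t_{120}D_1,
\]
where the $t_j$ are free generators. Since the $d_j$ are derivations, the rule $xt_j=t_jx-d_j(x)$ for $x\in D_1$ makes $N$ a bimodule containing $\Omega$ as a subbimodule. Apply Lemma \ref{centralizer} to $D_1$ and $N$ to obtain $D$, $s_1$, and $s_2$. Set $A=D[y]$ and $\tau=\sum_jt_jy^j$. For $h\in I$ define $|h|\times|h|$ matrices over $A$ by
\[
\alpha_{h,1}=s_1\cdot1,\qquad \alpha_{h,2}=s_2\cdot1,\qquad \alpha_{h,3}=\tau\cdot1+G_h.
\]
Let $c$ be an $|h'|\times|h|$ matrix over $A$, and consider the relations
\begin{equation}\label{commute}
\alpha_{h',i}\,c=c\,\alpha_{h,i}\qquad\text{for }i=1,2,3.
\end{equation}
The first two hold if and only if $c$ has entries in $D_1[y]$. In this case $\tau c-c\tau=dc$, and so the third says that $\nabla c=0$. By Theorem \ref{rigid}, the solutions of \eqref{commute} are exactly the elements of $\Psi(e_{h'}B[y]e_h)$.

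Set $R=A[x_1,x_2]$ and $\fm=(x_1,x_2)$. Let $M_h$ be the quotient of the module of columns $R^{|h|}$ by the submodule generated by $R^{|h|}\fm^4$ and the elements
\begin{equation}\label{relators}
v\,x_1^{3-i}x_2^i-\alpha_{h,i}v\,x_1^3\qquad\text{with }v\in A^{|h|}\text{ and }i=1,2,3.
\end{equation}
This module is graded by degree in $x_1,x_2$. Its part of degree zero is $A^{|h|}$, and $v\mapsto vx_1^3$ is an isomorphism from $A^{|h|}$ onto its part of degree three.

Every homomorphism $M_h\to M_{h'}$ is induced by a matrix $c+c'$, where $c$ has entries in $A$ and $c'$ has entries in $\fm$. The matrix $c$ is determined by the homomorphism, as one sees by reducing modulo $\fm$. Every matrix $c'$ over $\fm$ induces a homomorphism, since it maps the elements \eqref{relators} into $R^{|h'|}\fm^4$. A matrix $c$ over $A$ maps \eqref{relators} to an element whose class in $M_{h'}$ is $(\alpha_{h',i}c-c\alpha_{h,i})v\,x_1^3$. Hence $c$ induces a homomorphism if and only if \eqref{commute} holds.

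It follows that $\Psi$ induces a faithful additive functor $\Phi\colon h\mapsto M_h$ on $B[y]$ and that
\[
\Hom_R(M_h,M_{h'})=\Phi(e_{h'}B[y]e_h)\oplus\Hom_R(M_h,M_{h'}\fm).
\]
The second summands form an ideal whose fourth power is zero. Lemma \ref{recognition} completes the proof.
\end{proof}

\section{Semigroups of modules over simple Noetherian domains}\label{sec:simple}

We now carry out Step {\bf B} in a second way, by combining $d$ with differentiation in $y$. The resulting modules have exactly the homomorphisms prescribed by $B$.

\begin{theorem}\label{simple}
There are a simple Noetherian domain $R$ of global dimension at most two and an admissible class $\cC$ of finitely generated $R$-modules such that $\cV(\cC)\cong H$. The module corresponding to $h\in I$ has endomorphism ring $e_hBe_h$.
\end{theorem}

\begin{proof}
We first construct the ring. By Lemma \ref{der}.2 there is a derivation $\partial$ of $D_1[y]$ with
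\[
\partial y=1,\qquad \partial z=0\ \text{ for }z\in Z_1,\qquad \partial X_r=-X_r(\partial\Pi_r)\Pi_r^{-1}\ \text{ for }r\in I^2.
\]
Then $\partial U_r=0$, and hence $\partial\Psi(f)=0$ for all $f\in e_{h'}Be_h$.

For $j\ge2$ let $Z_{j+1}=\{z':z\in Z_j\}$ be a set of new symbols, and set $D_j=D_{j-1}(Z_j)$. Let $D=\bigcup_jD_j$ and $A=D[y]$. Note that $D_1\oplus\Omega\subset D_2$. By Lemma \ref{der}.2, the derivation $\partial+d\colon D_1[y]\to A$ extends step by step to a derivation $\delta$ of $A$ with $\delta z=z'$ for all $z\in Z_j$ and $j\ge2$. Let
\[
R=A[t;\delta],\qquad\text{where }xt=tx+\delta(x)\text{ for }x\in A.
\]

As $A$ is a principal ideal domain on both sides, $R$ is a Noetherian domain of global dimension at most two \cite[Theorems 1.2.9 and 7.5.3]{MR}. In characteristic zero, $R$ is simple provided that $\delta$ is not inner and $A$ has no proper nonzero $\delta$-stable ideal \cite[Theorem 1.8.4]{MR}. The first condition holds because $y$ is central and $\delta y=1$. For the second, we note that $D$ has center $k$. Indeed, if $x\in D_j$ commutes with some $z\in Z_{j+1}$, then $x\otimes1=1\otimes x$ in $D_j\otimes_kD_j\cong D_jzD_j$, and so $x\in k$. Now let $f$ be the monic polynomial of least degree in a nonzero $\delta$-stable ideal. For $x\in D$ the element $xf-fx$ of the ideal has smaller degree and is thus zero. Hence $f\in k[y]$. Then $\delta f$ is the usual derivative of $f$. It vanishes by minimality, and so $f=1$.

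For $h\in I$, let $M_h$ be the right $A$-module of columns $A^{|h|}$, and define $v\cdot t=\delta v+G_hv$. Since $(vx)\cdot t=(v\cdot t)x+v\delta(x)$ for $x\in A$, this makes $M_h$ a finitely generated $R$-module. The homomorphisms $M_h\to M_{h'}$ are the matrices $c$ over $A$ satisfying
\begin{equation}\label{horizontal}
\delta c+G_{h'}c-cG_h=0.
\end{equation}
Every $\Psi(f)$ with $f\in e_{h'}Be_h$ is a solution. We show that there are no others.

Suppose that a solution $c$ has entries in $D_j[y]$ with $j\ge2$. Let $\Omega_j=D_jZ_{j+1}D_j$, so that $D_j\oplus\Omega_j\subset D_{j+1}$. By Lemma \ref{der}.1 and induction,
\[
\delta(D_{j-1}[y])\subset D_j[y]\qquad\text{and}\qquad\delta(D_j[y])\subset D_j[y]\oplus\Omega_j[y].
\]
The component of $\delta$ in $\Omega_j[y]$ is a derivation $\theta$ on $D_j[y]$ which vanishes on $D_{j-1}[y]$ and maps $z\in Z_j$ to $z'$. The matrices $G_h$ and $G_{h'}$ have entries in $D_2\subset D_j$, so \eqref{horizontal} gives $\theta(c)=0$. Let $\eps=\eps_{D_j/D_{j-1}}$, and compose $\theta$ with the bimodule homomorphism given by $z'\mapsto\eps(z)$ for $z\in Z_j$. By Lemma \ref{der}.1, the composite applies $\eps$ to each coefficient of a polynomial. Lemma \ref{der}.3 now shows that $c$ has entries in $D_{j-1}[y]$.

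By descending induction, every solution $c$ has entries in $D_1[y]$. The components of \eqref{horizontal} in $D_1[y]$ and in $\Omega[y]$ then read
\[
\partial c=0\qquad\text{and}\qquad\nabla c=0.
\]
By Theorem \ref{rigid}, $c=\Psi(\sum_nf_ny^n)$ with $f_n\in e_{h'}Be_h$. Then $0=\partial c=\Psi(\sum_nnf_ny^{n-1})$, and the injectivity of $\Psi$ gives $f_n=0$ for $n\ge1$. Thus $\Psi$ induces a fully faithful functor $h\mapsto M_h$ on $B$, and Lemma \ref{recognition} applies with $\cN=0$.
\end{proof}

\section{Semigroups of Noetherian modules}\label{sec:main}

We can now answer Question {\bf Q}. In this section $H$ is no longer fixed.

\begin{theorem}\label{main}
For a semigroup $H$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $H$ has a rank function.
\item[(b)] $H\cong\cV(\cC)$ for an admissible class $\cC$ of Noetherian modules over some ring.
\item[(c)] $H\cong\cV(\cC)$ for an admissible class $\cC$ of finitely generated modules over a polynomial ring in three commuting variables over a division ring.
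\item[(d)] $H\cong\cV(\cC)$ for an admissible class $\cC$ of finitely generated modules over a simple Noetherian domain of global dimension at most two.
\end{enumerate}
Moreover, given a cardinal $\kappa$, the rings in {\rm(c)} and {\rm(d)} can be chosen to serve for all such semigroups of cardinality at most $\kappa$ simultaneously.
\end{theorem}

\begin{proof}
The zero semigroup is realized over any ring, so suppose that $H\ne0$. By Theorems \ref{poly} and \ref{simple}, (a) implies (c) and (d). The rings in (c) and (d) are Noetherian, so each of these statements implies (b). If (b) holds, then uniform dimension is a rank function on $\cV(\cC)$, and (a) follows.

For the last statement, choose representatives of the isomorphism classes of semigroups of cardinality at most $\kappa$ that have a rank function. Their direct sum has a rank function and contains each of them as a divisor-closed subsemigroup. It suffices to realize this direct sum.
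\end{proof}

\begin{corollary}\label{single}
Let $H$ be a semigroup.
\begin{enumerate}
\item $H\cong\cV(\add(M))$ for a Noetherian module $M$ if and only if $H$ has a rank function and an order-unit.
\item If $H$ is finitely generated, these conditions hold if and only if $H$ is reduced and $a+b=a$ implies $b=0$ for all $a,b\in H$.
\end{enumerate}
The module $M$ can be chosen over a ring as in Theorem \ref{main}{\rm(c)} or {\rm(d)}.
\end{corollary}

\begin{proof}
For a module $M$ in an admissible class $\cC$, we have $\cC=\add(M)$ if and only if $[M]$ is an order-unit of $\cV(\cC)$. So statement 1 and the final assertion follow from Theorem \ref{main}.

The conditions in statement 2 hold whenever there is a rank function. Conversely, assume them, and let $h_1,\ldots,h_n$ be nonzero generators of $H$. Their sum is an order-unit. Let $G$ be the Grothendieck group of $H$. Suppose that $\sum_im_ih_i$, with $m_i\in\N_0$ not all zero, maps to zero in $G\otimes\Q$. Then a positive multiple $b$ of this sum maps to zero in $G$, so $a+b=a$ for some $a\in H$. Hence $b=0$, which is impossible as $H$ is reduced. Therefore zero is not in the convex hull of the images of the $h_i$, and there is a linear form $G\otimes\Q\to\Q$ that is positive on all of them. A suitable multiple of this form induces a rank function on $H$.
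\end{proof}

We turn to arithmetic. The \emph{set of lengths} of a module is the set of all $n$ such that it is a direct sum of $n$ indecomposable modules. If $M$ is Artinian, or finitely generated over a commutative Noetherian local ring, then $\cV(\add(M))$ is a finitely generated monoid, and its sets of lengths are highly structured \cite[Section 2]{BGGS}. For Noetherian modules the situation is as different as possible.

\begin{corollary}\label{lengths}
\mbox{}
\begin{enumerate}
\item For every commutative Noetherian domain $S$, the monoid of nonzero principal ideals of $S$ satisfies the conditions of Theorem \ref{main}.
\item There are a division ring $D$ and a finitely generated $D[x_1,x_2,y]$-module $M$ such that $\cV(\add(M))$ is cancellative and every finite nonempty subset of $\N_{\ge2}$ is the set of lengths of a module in $\add(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
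For statement 1, assign to $aS$ the sum of the lengths of the modules $S_{\mathfrak p}/aS_{\mathfrak p}$ over all primes $\mathfrak p$ of height one. This sum is finite and additive on products. By Krull's principal ideal theorem it is positive whenever $aS\ne S$.

For statement 2, let $H_0$ be the monoid of zero-sum sequences over $\Z$, written additively. By a theorem of Kainrath \cite{Ka}, every finite nonempty subset of $\N_{\ge2}$ is a set of factorization lengths in $H_0$. The number of terms is a rank function on $H_0$, and it extends to a homomorphism $\rho\colon G\to\Z$ on the quotient group $G$ of $H_0$. Set
\[
H=\bigl(H_0\times\{0\}\bigr)\cup\{(g,n)\in G\times\N:\rho(g)+n\ge1\}.
\]
This is a submonoid of $G\times\Z$ with rank function $(g,n)\mapsto\rho(g)+n$. It contains $H_0\times\{0\}$ as a divisor-closed submonoid, so the sets of lengths of $H_0$ occur in $H$. The element $(0,1)$ is an order-unit, because $(g,n)+(-g,m)=(0,n+m)$ and $(-g,m)\in H$ for large $m$. Now apply Corollary \ref{single}.
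\end{proof}

\begin{remarks}
We close with the limits of Theorem \ref{main}.

\smallskip
1. The global dimension in (d) cannot be lowered. Over a hereditary Noetherian prime ring, all decompositions of a finitely generated module into indecomposables have the same number of summands \cite[Section 6]{BGGS}.

\smallskip
2. The modules in Theorem \ref{poly} are modules over $D[x_1,x_2,y]/(x_1,x_2)^4$, a Noetherian ring of Krull dimension one. This dimension cannot be lowered either, since modules of finite length give only free abelian monoids. Finitely generated modules over $D[y]$ also give only free abelian monoids. We do not know whether two variables suffice in (c).

\smallskip
3. One cannot require the ring to be commutative, nor the modules to be projective over a Noetherian ring. Suppose that $X\oplus Z\cong Y\oplus Z$ for finitely generated projective modules over a Noetherian ring, and let $T$ be the trace ideal of $Y$. Then $X/XT\oplus Z/ZT\cong Z/ZT$. Hence $X=XT$, and so $X\in\add(Y)$. The same conclusion holds for finitely generated modules over a commutative Noetherian ring, by passing to the Noetherian ring $\End(X\oplus Y\oplus Z)$. But the semigroup with generators $a,b,c$ and the single relation $a+c=b+c$ has a rank function, and in it $a$ is not a summand of any multiple of $b$.
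\end{remarks}

\end{document}
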